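# Overlaps between two temperatures in the $p$-spin model: from the random energy model to temperature chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derrida and Mottishaw computed the overlaps between two temperatures in the random energy model (REM). We compute them in the Ising $p$-spin model when $p$ diverges with the number $N$ of spins, at any rate. They depend on the single parameter $\lambda_N=N2^{-p}/\sqrt{8\pi p}$. The REM expressions hold if and only if $\lambda_N\to0$, and there is temperature chaos if and only if $\lambda_N\to\infty$. When $\lambda_N$ has a finite limit, we obtain the joint law of the overlaps and exact expressions for their averages. These satisfy the same Ghirlanda–Guerra type recursion as in the REM, although the mean overlap decreases strictly with $\lambda$. In the chaotic regime we find the exact exponential rate at which the overlap vanishes. The proofs do not use replicas.

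## 1. Introduction

The REM was introduced as the large $p$ limit of the $p$-spin glass [1], and it has long been the simplest test of replica symmetry breaking [2]. Here we ask how large $p$ must be for the REM to describe the correlations between two temperatures, and what replaces it when $p$ is smaller.

The energy of a configuration $\sigma\in\{\pm1\}^N$ is $-H(\sigma)$, where
$$H(\sigma)=N^{-\frac{p-1}2}\sum_{i_1,\dots,i_p=1}^NJ_{i_1\cdots i_p}\,\sigma_{i_1}\cdots\sigma_{i_p}$$
and the couplings are independent standard Gaussians. Writing $\langle\cdot\rangle$ for the disorder average and $q(\sigma,\tau)=N^{-1}\sum_i\sigma_i\tau_i$ for the overlap, one has $\langle H(\sigma)H(\tau)\rangle=Nq^p$. For even $p$ we identify $\sigma$ with $-\sigma$, and $q$ stands for $|q|$. Throughout, $N$ and $p$ both tend to infinity, possibly along a subsequence. The inverse temperatures $\beta,\beta'$ are fixed and larger than $\beta_c=\sqrt{2\log2}$.

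For a given sample, let $P_{\beta,\beta'}(q)$ be the distribution of the overlap between a copy at $\beta$ and a copy at $\beta'$. Let $Y_{k,k'}$ be the probability that $k$ copies at $\beta$ and $k'$ copies at $\beta'$ have all their mutual overlaps larger than $1/2$. For the REM, Derrida and Mottishaw [3] expressed $\langle Y_{k,k'}\rangle$ and $\langle Y_{1,1}^2\rangle$ in terms of
$$\psi(v)=\int_0^\infty\big(e^{-u-vu^{\beta'/\beta}}-1\big)\,u^{-1-\frac{\beta_c}\beta}du,\qquad \Psi(\zeta;v)=\int_0^\infty e^{-u-vu^{\beta'/\beta}}\,u^{\zeta-1-\frac{\beta_c}\beta}du .\tag{1}$$
They showed that the replica blocks must fluctuate, a picture developed further in [4], and they raised the question of spin models.

The limiting law of the REM overlap goes back to Kurkova [5]. For the two-dimensional free field and for branching Brownian motion the overlap is described by a decorated Poisson process, and its mean is smaller than in the REM [6,7,8]. The pure spherical model has no temperature chaos at low enough temperature [9]. For Ising spins and a fixed interaction, chaos has been proved for generic even mixtures [10] and for the Sherrington–Kirkpatrick model [11], where a criterion for other even mixtures is also given. For physical analyses of $p$-spin models see [12,13]. To our knowledge, the passage from the REM overlaps to chaos has not been located or described.

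This passage is controlled by
$$\lambda_N=\frac{N\,2^{-p}}{\sqrt{8\pi p}} .\tag{2}$$
The reason is that flipping one spin of a low-lying configuration costs a Gaussian energy $x$, of mean about $2p\beta_c$ and variance about $4p$. The costs of order one therefore have density $\lambda_Ne^{\beta_cx/2}$, and these soft spins give each valley a random entropy. Random entropies were proposed as a mechanism for chaos in [14], and the scale $2^{-p}/\sqrt p$ already appears in Gardner's large $p$ expansion [15].

To state the results, put $c_\beta(x)=\big(2\cosh\frac{\beta x}2\big)^{1/\beta}$ and
$$L(z)=\int_0^\infty\Big[c_\beta^{\,\beta_c-z}c_{\beta'}^{\,z}-\Big(1-\frac z{\beta_c}\Big)c_\beta^{\,\beta_c}-\frac z{\beta_c}c_{\beta'}^{\,\beta_c}\Big]dx .\tag{3}$$
Then $L(0)=L(\beta_c)=0$. For $\beta\ne\beta'$, the inequality of arithmetic and geometric means gives $L<0$ on $(0,\beta_c)$. Let $D$ be the random variable, constructed in section 3.1, with
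$$\langle e^{zD}\rangle=e^{\lambda L(z)} ,\tag{4}$$
and define
$$\psi_\lambda(v)=\big\langle\psi(ve^{\beta'D})\big\rangle,\qquad \Psi^\lambda_{k,k'}(v)=\Big\langle e^{k'\beta'D}\,\Psi\big(k+k'\tfrac{\beta'}\beta;\,ve^{\beta'D}\big)\Big\rangle .\tag{5}$$

**Theorem 1 (the crossover).** *Suppose that $\lambda_N\to\lambda<\infty$. Let $y_\alpha$ be the points of a Poisson process of density $e^{-\beta_cy}$, and let $D_\alpha$ be independent copies of $D$. The $Y_{k,k'}$ converge jointly in law to $\sum_\alpha w_\alpha^k\,w_\alpha'^{\,k'}$, where*
$$w_\alpha=\frac{e^{\beta y_\alpha}}{\sum_\gamma e^{\beta y_\gamma}},\qquad w'_\alpha=\frac{e^{\beta'(y_\alpha+D_\alpha)}}{\sum_\gamma e^{\beta'(y_\gamma+D_\gamma)}},\tag{6}$$
*and $P_{\beta,\beta'}(q)$ converges in law to $(1-Y_{1,1})\delta(q)+Y_{1,1}\delta(q-1)$. In the limit, for $k,k'\ge1$,*
$$\langle Y_{k,k'}\rangle=\frac{\beta}{\beta_c\,\Gamma(k)\Gamma(k')}\int_0^\infty dv\;v^{k'-1}\,\frac{\Psi^\lambda_{k,k'}(v)}{-\psi_\lambda(v)},\tag{7}$$
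$$\langle Y_{1,1}^2\rangle=\frac\beta{\beta_c}\int_0^\infty dv\;v\left[\frac{\Psi^\lambda_{2,2}(v)}{-\psi_\lambda(v)}+\frac{\Psi^\lambda_{1,1}(v)^2}{\psi_\lambda(v)^2}\right],\tag{8}$$
$$(k\beta+k'\beta'-\beta_c)\langle Y_{k,k'}\rangle=k\beta\langle Y_{k+1,k'}\rangle+k'\beta'\langle Y_{k,k'+1}\rangle .\tag{9}$$

For $\lambda=0$ one has $D=0$, and (7)–(9) are the formulae of [3].

**Theorem 2 (chaos).** *Suppose that $\lambda_N\to\infty$ and $\beta\neq\beta'$. For every $\delta\in(0,1)$, in probability,*
$$\frac1{\lambda_N}\log\int_{|q|>\delta}P_{\beta,\beta'}(q)\,dq\;\longrightarrow\;\frac{\beta+\beta'}{\beta_c}\,L\Big(\frac{\beta_c\beta'}{\beta+\beta'}\Big)<0 .\tag{10}$$

**Theorem 3 (the threshold).** *For $\beta\ne\beta'$, the value (7) of $\langle Y_{1,1}\rangle$ is strictly decreasing in $\lambda$. In the $p$-spin model, $\langle Y_{1,1}\rangle$ tends to its REM value if and only if $\lambda_N\to0$, and it tends to zero if and only if $\lambda_N\to\infty$.*

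The crossover therefore takes place at
$$p=\log_2N-\tfrac12\log_2\log N+O(1).$$
Every $\lambda>0$ is reached, by taking for $N$ the integer part of $\lambda2^p\sqrt{8\pi p}$.

Section 2 describes the valleys. Theorems 1, 2 and 3 are proved in sections 3, 4 and 5, and section 6 relates the result to the fluctuating block sizes. Two Gaussian estimates are left to the appendices.

## 2. The valleys of the $p$-spin model

We assume that $p\le(\log N)^3$, and treat larger $p$ in Remark 3.1. Fix $\delta\in(0,\frac1{10}]$. The constants $C,c>0$ may depend on $\beta,\beta',\delta$, and all estimates are for $N$ and $p$ large. We use the three scales
$$K=\big\lceil N2^{-p}+(\log N)^2\big\rceil,\qquad r=pK,\qquad \varepsilon=20\,p^2\sqrt{K/N}.$$
From (2) one checks that
$$\varepsilon\to0,\qquad \frac K{1+\lambda_N}\to\infty,\qquad \varepsilon r+\frac{K^2}N=o(1+\lambda_N).\tag{11}$$

Let $M$ be the number of configurations, $2^N$ or $2^{N-1}$. Define $u_N>0$ by $Me^{-u_N^2/2N}=\sqrt{2\pi N}$, so that $0<\beta_cN-u_N=O(\log N)$. The mean density of the values $u=H(\sigma)-u_N$ is
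$$n(u)=e^{-uu_N/N-u^2/2N},\qquad\text{and}\qquad n(u)=e^{-\beta_cu+o(1+\lambda_N)}\quad\text{for }|u|\le K+1 .\tag{12}$$

### 2.1 The soft spins

Let $\sigma^S$ be $\sigma$ with the spins of the set $S$ flipped, and let $\rho_d=(1-2d/N)^p$. The costs $H(\sigma)-H(\sigma^{\{i\}})$ are weakly correlated. To remove these correlations we introduce centred Gaussians $\eta(\sigma)$, independent of each other and of $H$, of variance $N(\rho_1^2-\rho_2)\le4p/N$. We then put
$$x_i(\sigma)=\rho_1H(\sigma)-H(\sigma^{\{i\}})+(1-\rho_1)u_N+\eta(\sigma).$$
Computing the covariances shows that $H(\sigma),x_1(\sigma),\dots,x_N(\sigma)$ are independent.

Each $x_i$ has variance $s^2=N(1-\rho_2)=4p\,(1+O(p/N))$ and mean $(1-\rho_1)u_N=2p\beta_c\,\big(1+O(\frac{p+\log N}N)\big)$. Since $\beta_c^2=2\log 2$, its density multiplied by $N$ is
$$\nu_N(x)=\lambda_N\exp\Big[\frac{\beta_cx}2-\frac{x^2}{2s^2}+o(1)(1+|x|)\Big].\tag{13}$$

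If the spins flipped independently, the partition function near $\sigma$ would be $e^{\beta(u_N+A_\beta(\sigma))}$, where
$$A_\beta(\sigma)=H(\sigma)-u_N+\sum_ia_\beta(x_i(\sigma)),\qquad a_\beta(x)=\tfrac1\beta\log(1+e^{-\beta x}).$$
Put $T_z=\sum_i\big[(\beta_c-z)a_\beta(x_i)+z\,a_{\beta'}(x_i)\big]$. For real $z$ and any sequence $\theta_N\to0$,
$$\big\langle\mathbf 1\{\min_ix_i\ge\theta_N\}\,e^{T_z}\big\rangle=e^{\lambda_N[\Phi(z)+o(1)]},\qquad\Phi(z)=\int_0^\infty\Big[c_\beta^{\,\beta_c-z}c_{\beta'}^{\,z}-2\cosh\frac{\beta_cx}2\Big]dx.\tag{14}$$
Indeed, the left side equals
$$\Big(1+\frac1N\int\nu_N(x)\big[\mathbf 1\{x\ge\theta_N\}e^{(\beta_c-z)a_\beta+za_{\beta'}}-1\big]dx\Big)^N,$$
and (14) follows from (13), dominated convergence, $\lambda_N/N\to0$ and $c_\beta=e^{x/2+a_\beta}$. Note that
$$L(z)=\Phi(z)-\Big(1-\frac z{\beta_c}\Big)\Phi(0)-\frac z{\beta_c}\Phi(\beta_c).\tag{15}$$

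### 2.2 The shape of a valley

The clustering of deep configurations at large fixed $p$ is familiar [16,17]. We need a version that is uniform in $p$ and also describes the inside of a cluster.

Call $\sigma$ *high* if $H(\sigma)\ge u_N-K$. Call it *regular* if
$$\Big|H(\sigma^S)-H(\sigma)+\sum_{i\in S}x_i(\sigma)\Big|\le\varepsilon|S|\qquad\text{for all }|S|\le r.\tag{16}$$
A high configuration $\sigma$ is *good* if the following three conditions hold.

1. $H(\sigma)\le u_N+K$.
2. No high $\tau$ at Hamming distance larger than $r$ from $\sigma$ has $|q(\sigma,\tau)|>\delta$.
3. Every $\tau$ within distance $r$ of $\sigma$ with $|H(\tau)-u_N|\le K$ is regular.

**Lemma 1.** *The mean number of high configurations that are not good is at most $3e^{-K}$.*

The proof is in Appendix A. Since $n(u)\le e^{-\beta_cu}$ for $u\le0$, the configurations that are not high contribute on average at most $Ce^{\beta u_N-(\beta-\beta_c)K}$ to the partition function $Z(\beta)$. So, with probability tending to one, every high configuration is good and the others contribute at most $e^{\beta u_N-cK}$, and likewise at $\beta'$. We call this event $G$.

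On $G$, being within distance $r$ is an equivalence relation among high configurations, because a distance at most $2r$ implies $q>\delta$. Its classes are the *valleys*. One has $q\ge1-2r/N\to1$ inside a valley and $|q|\le\delta$ between valleys.

Call $\sigma$ a *centre* if $|H(\sigma)-u_N|\le K$ and $\min_ix_i(\sigma)\ge-\varepsilon$. A centre is *strict* if $\min_ix_i(\sigma)>3\varepsilon$. We shall use three facts.

**(a)** *On $G$ every valley contains a centre.* Apply (16) with $S=\{i\}$ to its highest point.

**(b)** *If $\sigma$ is a good strict centre, every other centre $\tau$ has $|q(\sigma,\tau)|\le\delta$.* Otherwise $\tau=\sigma^S$ with $1\le|S|\le r$. Adding (16) at $\sigma$ and at $\tau$ gives $\sum_{i\in S}[x_i(\sigma)+x_i(\tau)]\le2\varepsilon|S|$, whereas each term exceeds $2\varepsilon$.

**(c)** *On $G$, the partition function $Z_V$ of a valley $V$ containing a centre $\sigma$ satisfies*
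$$\log Z_V(\beta)\le\beta\big(u_N+A_\beta(\sigma)\big)+o(1+\lambda_N),\tag{17}$$
*with equality when $A_\beta(\sigma)=O(1+\lambda_N)$.*

The bound follows from (16) and (11). For the equality, note that $W=\prod_i(1+e^{-\beta x_i})\le e^{2\beta K}$, so that
$$\sum_{|S|>r}\prod_{i\in S}e^{-\beta x_i}\le2^{-r}\prod_i(1+2e^{-\beta x_i})\le2^{-r}W^2=o(W).$$
Hence (16) gives the equality for the whole ball of radius $r$ around $\sigma$. The points of this ball outside $V$ are not high, and they are negligible by (11).

Finally, let $g(\sigma)$ be the standard Gaussian vector of $\mathbb R^{N+1}$ obtained by centring and normalising $(H,x_1,\dots,x_N)(\sigma)$.

**Lemma 2.** *For $|q(\sigma,\tau)|\le\frac1{10}$, the covariance matrix $\mathcal C_{\tau\sigma}$ between $g(\tau)$ and $g(\sigma)$ has operator norm at most $\gamma(q)=Cp^2(|q|+4/N)^{p-2}$.*

The proof is in Appendix B.

## 3. The direct calculation of the overlaps

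In this section $\lambda_N\to\lambda<\infty$. Then $p\ge(1-o(1))\log_2N$, and the errors in (12) and (17) are $o(1)$. We take $\delta\le2^{-30}$, so that $\gamma(q)\le N^{-20}$ for $|q|\le\delta$. The pair $(A_\beta,A_{\beta'})$ is called the *mark* of a configuration.

### 3.1 The mean density of marks

Let $D_N=\sum_i(a_{\beta'}-a_\beta)(x_i)$. For $f\ge0$, use (12) and change variables from $u$ to $y=u+T_0/\beta_c$. This gives
$$\Big\langle\sum_{\rm centres}f(A_\beta,A_{\beta'})\Big\rangle=(1+o(1))\int dy\,e^{-\beta_cy}\Big\langle\mathbf 1\{\min_i x_i\ge-\varepsilon\}\,e^{T_0}\,\mathbf 1\{|y-\tfrac{T_0}{\beta_c}|\le K\}\,f(y,y+D_N)\Big\rangle.\tag{18}$$

Normalise the weight $\mathbf 1\{\min_ix_i\ge-\varepsilon\}e^{T_0}$ to a probability. Under it the $x_i$ remain independent, and $T_0$ has a bounded mean by (13). Since $T_0+zD_N=T_z$, equation (14) shows that the Laplace transform of $D_N$ converges, for every real $z$, to
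$$e^{\lambda[\Phi(z)-\Phi(0)]}=\exp\Big[\lambda\int_0^\infty c_\beta^{\,\beta_c}\big(e^{z(a_{\beta'}-a_\beta)}-1\big)dx\Big].$$
This is the transform of $\hat D=\sum_j(a_{\beta'}-a_\beta)(\xi_j)$, where the $\xi_j$ form a Poisson process on $(0,\infty)$ of density $\lambda\,(2\cosh\frac{\beta x}2)^{\beta_c/\beta}$. The same kind of tilt by a power of $\cosh$ occurs for the cavity fields in [18]. By (15), the variable $D=\hat D-\lambda[\Phi(\beta_c)-\Phi(0)]/\beta_c$ satisfies (4).

For continuous $f$ of compact support, (18) therefore converges to
$$\Lambda(f)=e^{\lambda\Phi(0)}\int dy\,e^{-\beta_cy}\,\big\langle f(y,y+\hat D)\big\rangle .$$

The limit is the same if centres are defined by the weaker conditions $\min x_i\ge-2\varepsilon$, $|H-u_N|\le K+1$. It is also the same with the stronger conditions $\min x_i>3\varepsilon$, $|H-u_N|\le K-1$. Call a configuration *borderline* if it satisfies the weaker conditions but not the stronger ones. Taking the difference, we see that the mean number of borderline configurations with marks in a bounded set tends to zero.

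The exponential moments of $D_N$ are bounded, so (18) also controls the tails. For $y_0>0$,
$$\Big\langle\sum_{\rm centres}\mathbf 1\{\max(A_\beta,A_{\beta'})>y_0\}\Big\rangle+\Big\langle\sum_{\rm centres}\big(e^{\beta A_\beta}+e^{\beta'A_{\beta'}}\big)\mathbf 1\{\min(A_\beta,A_{\beta'})<-y_0\}\Big\rangle\le Ce^{-cy_0}.\tag{19}$$

### 3.2 The Poisson limit

We show that the marks of the centres converge to a Poisson process of intensity $\Lambda$, using a coupling in the spirit of the Chen–Stein method [19]. Let $f\ge0$ be Lipschitz with compact support, and put
$$F(\sigma)=f(A_\beta,A_{\beta'})\,\mathbf 1\{\sigma\text{ is a centre}\},\qquad X=\sum_\sigma F(\sigma),\qquad X^\sigma=\sum_{\tau:\,|q(\sigma,\tau)|\le\delta}F(\tau).$$
Let $\phi(t)=\langle e^{-tX}\rangle$ for $0\le t\le1$.

By (b), $X=F(\sigma)+X^\sigma$ whenever $\sigma$ is a good strict centre. Lemma 1 and the estimate on borderline configurations then give
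$$-\phi'(t)=\sum_\sigma\big\langle F(\sigma)e^{-tF(\sigma)}\,e^{-tX^\sigma}\big\rangle+o(1).\tag{20}$$

Conditionally on $g(\sigma)=v$, the family $g(\tau)$ has the law of $g(\tau)+\mathcal C_{\tau\sigma}(v-g(\sigma))$, built from an unconditioned sample. We may assume $|v|,|g(\sigma)|\le N$, since the opposite event has probability $o(2^{-N})$. For $|q(\sigma,\tau)|\le\delta$, the correction then changes $H(\tau)$, each $x_i(\tau)$ and the mark of $\tau$ by at most $N^{-17}$, which is smaller than $\varepsilon$.

Thus $F(\tau)$ can change only if $\tau$ satisfies the weaker conditions and has its mark in a fixed bounded set. It changes by $O(N^{-17})$ unless $\tau$ is borderline. By section 3.1, the mean total change of $X^\sigma$ tends to zero, uniformly in $v$. We may therefore replace $e^{-tX^\sigma}$ in (20) by its average.

All the $F(\tau)$ have the same law, so $\langle X-X^\sigma\rangle\le2e^{-N\delta^2/2}\langle X\rangle\to0$. Hence, uniformly in $t$,
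$$\phi'(t)=-\Lambda(fe^{-tf})\,\phi(t)+o(1).$$
Integrating gives $\phi(1)\to\exp[-\Lambda(1-e^{-f})]$, which is the Laplace functional of the Poisson process.

We can now identify the Gibbs weights. With probability tending to one, $G$ holds and all the centres with marks in $[-y_0,y_0]^2$ are strict. By (b) each of them is the only centre of its valley, and by (c) this valley has partition functions $(1+o(1))e^{\beta(u_N+A_\beta)}$ and $(1+o(1))e^{\beta'(u_N+A_{\beta'})}$. By (a), (17) and (19), all the other valleys together are negligible when $N\to\infty$ and then $y_0\to\infty$.

The factor $e^{\lambda\Phi(0)}$ and the constant $\hat D-D$ only shift the marks, so they disappear when the weights are normalised. This gives (6). Since $\delta$ can be taken arbitrarily small, the convergence statements of Theorem 1 follow.

**Remark 3.1.** *The case $p>(\log N)^3$.* Here $\lambda=0$. The bound (A1) of Appendix A decreases with $p$. Evaluated at $p=\lfloor(\log N)^3\rfloor$ with $K=\lceil(\log N)^2\rceil$, its sum over all $d\ge1$ with $q>\delta$ tends to zero. Each valley is therefore a single configuration. The argument above applies with the $x_i$ omitted, $A_\beta=H-u_N$, $g=H/\sqrt N$ and $\gamma=|q|^p$.

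### 3.3 The expressions of the overlaps

We follow the calculation of [3], with the $D_\alpha$ included. Let $\mathcal Z,\mathcal Z'$ be the denominators in (6), and put $m=\beta_c/\beta$ and $v=t'/t^{\beta'/\beta}$. The substitution $u=te^{\beta y}$ gives
$$\langle e^{-t\mathcal Z-t'\mathcal Z'}\rangle=\exp\big[\beta^{-1}t^m\psi_\lambda(v)\big],$$
$$\int dy\,e^{-\beta_cy}\Big\langle e^{k\beta y+k'\beta'(y+D)}\,e^{-te^{\beta y}-t'e^{\beta'(y+D)}}\Big\rangle=\beta^{-1}t^{\,m-k-k'\beta'/\beta}\,\Psi^\lambda_{k,k'}(v).$$
Write $\mathcal Z^{-k}=\Gamma(k)^{-1}\int_0^\infty t^{k-1}e^{-t\mathcal Z}dt$, and similarly for $\mathcal Z'$. Averaging over the Poisson process gives
$$\langle Y_{k,k'}\rangle=\frac1{\Gamma(k)\Gamma(k')}\int_0^\infty dv\,v^{k'-1}\Psi^\lambda_{k,k'}(v)\int_0^\infty\frac{dt}\beta\,t^{m-1}e^{\beta^{-1}t^m\psi_\lambda(v)} .$$
The integral over $t$ equals $1/(-m\psi_\lambda)$, which proves (7).

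In $Y_{1,1}^2$ the diagonal terms give $Y_{2,2}$. The pairs of distinct points give $\int dv\,v\,(\Psi_{1,1}^\lambda)^2\int dt\,\beta^{-2}t^{2m-1}e^{\beta^{-1}t^m\psi_\lambda}$, which proves (8).

Finally, an integration by parts in (1), averaged over $D$, gives
$$(k\beta+k'\beta'-\beta_c)\Psi^\lambda_{k,k'}=\beta\,\Psi^\lambda_{k+1,k'}+\beta'v\,\Psi^\lambda_{k,k'+1}.$$
Inserting this in (7) gives (9) and completes the proof of Theorem 1.

**Remark 3.2.** *A single temperature.* The law of the $w_\alpha$ does not depend on $\lambda$. The crossover cannot be seen in the overlaps at one temperature, nor in the recursion (9).

## 4. The chaotic regime

Now $\lambda_N\to\infty$, and $p$ may diverge arbitrarily slowly. For $0\le z\le\beta_c$ put
$$B_z=(\beta_c-z)A_\beta+zA_{\beta'}=\beta_c(H-u_N)+T_z .$$
We show that the largest $B_z$ among the centres is $\lambda_N\Phi(z)+o(\lambda_N)$. Fix $b>0$.

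### 4.1 The upper bound

By (12) and (14), the mean density of centres with $B_z=y$ is at most $e^{-y+\lambda_N\Phi(z)+o(\lambda_N)}$. With probability tending to one, no centre has $B_z>\lambda_N(\Phi(z)+b)$. Apply Markov's inequality to the sum restricted below this level, and let $b\to0$. For each $\zeta>1$ we obtain, in probability,
$$\log\sum_{\rm centres}e^{\zeta B_z}\le\zeta\lambda_N\Phi(z)+o(\lambda_N).\tag{21}$$

### 4.2 The lower bound

Consider the conditions
$$\min_ix_i>3\varepsilon,\qquad\sum_i(a_\beta+a_{\beta'})(x_i)\le C_1\lambda_N,\qquad0\le B_z-\lambda_N(\Phi(z)-b)\le1 .\tag{22}$$
They imply that $H-u_N$, $A_\beta$ and $A_{\beta'}$ are $O(\lambda_N)$, so they define strict centres.

Under the law tilted by $\mathbf 1\{\min x_i>3\varepsilon\}e^{T_z}$, the sum in (22) has mean $O(\lambda_N)$ by (13). For $C_1$ large, the second condition therefore has tilted probability at least $1/2$. By (12) and (14), the probability $\pi$ that a given configuration satisfies (22) obeys
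$$M\pi=e^{b\lambda_N+o(\lambda_N)}\to\infty.$$
In particular $\pi\ge2^{-N}$.

Let $X$ be the number of good configurations satisfying (22). By Lemma 1, $\langle X\rangle=M\pi-o(1)$. By (b), any two of them have $|q|\le\delta$.

To bound the second moment we use Nelson's hypercontractive inequality [20] in the following form. If $g,g'$ are jointly Gaussian standard vectors whose cross covariance has operator norm at most $\gamma\le1$, then $\langle f(g)f'(g')\rangle\le\|f\|_{1+\gamma}\|f'\|_{1+\gamma}$. With Lemma 2, the probability that two configurations both satisfy (22) is at most $\pi^{2/(1+\gamma)}\le\pi^24^{N\gamma(q)}$. Hence
$$\langle X(X-1)\rangle\le(M\pi)^2\;\mathbb E_q\big[\mathbf 1\{|q|\le\delta\}\,4^{N\gamma(q)}\big],$$
where $q$ is the mean of $N$ independent signs.

For large $p$ and $|q|\le\delta$, one has $\gamma(q)\le(|q|+4/N)^3$. The quantity averaged thus tends to one in probability. It is also bounded by $Ce^{Nq^2/4}$, which is uniformly integrable. So $\langle X^2\rangle\le(1+o(1))\langle X\rangle^2$, and $X>0$ with probability tending to one.

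### 4.3 The rate of chaos

Combine (21) and section 4.2 with (a) and (c), for the three choices
$$(z,\zeta)=\Big(0,\frac\beta{\beta_c}\Big),\quad\Big(\beta_c,\frac{\beta'}{\beta_c}\Big),\quad\Big(z_*,\frac{\beta+\beta'}{\beta_c}\Big),\qquad z_*=\frac{\beta_c\beta'}{\beta+\beta'} .$$
For these, $\zeta B_z$ equals $\beta A_\beta$, $\beta'A_{\beta'}$ and $\beta A_\beta+\beta'A_{\beta'}$ respectively. Up to errors $o(\lambda_N)$ in probability, we get
$$\log Z(\beta)=\beta\Big(u_N+\frac{\lambda_N\Phi(0)}{\beta_c}\Big),\qquad\log Z(\beta')=\beta'\Big(u_N+\frac{\lambda_N\Phi(\beta_c)}{\beta_c}\Big),$$
$$\log\sum_VZ_V(\beta)Z_V(\beta')=(\beta+\beta')\Big(u_N+\frac{\lambda_N\Phi(z_*)}{\beta_c}\Big).$$

By (15), the probability that the two copies lie in the same valley is
$$\exp\Big[\frac{\beta+\beta'}{\beta_c}\,\lambda_NL(z_*)+o(\lambda_N)\Big].$$
The probability that one of them is not high is at most $e^{-cK+O(\lambda_N)}$, which is negligible by (11). Different valleys have $|q|\le\delta$, and overlaps inside a valley tend to one. This proves (10) for $\delta\le\frac1{10}$, and also for larger $\delta$.

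## 5. The dependence of the overlap on $\lambda$

Return to the limit (6), and put $h(y)=-\psi_\lambda(e^{\beta'y})$ and $\ell=\log h$. By section 3.3,
$$\chi(a,b):=-\log\big\langle e^{-e^{\beta a}\mathcal Z-e^{\beta'b}\mathcal Z'}\big\rangle=\int dy\,e^{-\beta_cy}\Big\langle1-e^{-e^{\beta(a+y)}-e^{\beta'(b+y+D)}}\Big\rangle=\frac{e^{\beta_ca}}\beta\,h(b-a).$$
The probability of finding the two copies in different valleys is $\iint\partial_a\chi\,\partial_b\chi\,e^{-\chi}\,da\,db$. Here $\partial_a\chi=(\beta_c-\ell')\chi$ and $\partial_b\chi=\ell'\chi$. Integrating over $a$ at fixed $b-a$ gives
$$1-\langle Y_{1,1}\rangle=\frac1{\beta_c}\int_{-\infty}^\infty\ell'(y)\,\big(\beta_c-\ell'(y)\big)\,dy .\tag{23}$$
This is a form of the identity between concurrence probabilities and Kendall's tau in extreme value theory [21].

The integral for $\chi$ shows that $\partial_a\chi>0$, $\partial_b\chi>0$ and $\partial_a\partial_b\chi<0$. Equivalently, $0<\ell'<\beta_c$ and $h''>\beta_ch'$. It follows that $h$ is a strictly convex function of $e^{\beta_cy}$, and that $\ell''>\ell'(\beta_c-\ell')>0$.

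Take $\lambda_1>\lambda_0\ge0$, with corresponding functions $h_1,h_0$ and $\ell_1,\ell_0$. By (4),
$$h_1(y)=\langle h_0(y+D')\rangle,$$
where $D'$ has parameter $\lambda_1-\lambda_0$. For $\beta\neq\beta'$ the variable $D'$ is not constant, and $\langle e^{\beta_cD'}\rangle=1$. Jensen's inequality therefore gives $h_1>h_0$.

From (1), (5) and dominated convergence, $h(y)$ tends to $-\Gamma(-\beta_c/\beta)$ as $y\to-\infty$, and $e^{-\beta_cy}h(y)$ tends to $-\frac\beta{\beta'}\Gamma(-\beta_c/\beta')$ as $y\to\infty$. These limits do not depend on $\lambda$, so $\ell_1-\ell_0$ vanishes at both ends. The difference between the two integrals (23) is then
$$\int(\ell_1'-\ell_0')(\beta_c-\ell_1'-\ell_0')\,dy=\int(\ell_1-\ell_0)(\ell_1''+\ell_0'')\,dy>0 .$$
So $\langle Y_{1,1}\rangle$ decreases strictly with $\lambda$. The comparison with $\lambda_0=0$ is the inequality that Pain and Zindy [6] obtained for decorated processes by another method.

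The limit of $\langle Y_{1,1}\rangle$ is positive for every finite $\lambda$, and it is zero when $\lambda_N\to\infty$ by Theorem 2. Any sequence has a subsequence along which $\lambda_N$ converges in $[0,\infty]$, so Theorem 3 follows.

## 6. The fluctuations in block sizes

In the replica approach of [3], a block contains $\mu$ replicas at $\beta$ and $\mu'$ replicas at $\beta'$. The extremal condition fixes only
$$\beta\mu+\beta'\mu'=\beta_c ,\tag{24}$$
and in [4] the remaining fluctuations are represented by complex block sizes. The effect of the soft spins takes a simple form in these variables.

Insert in (1) the representation
$$e^{-x}-1=\frac1{2\pi i}\int\Gamma(-\mu')\,x^{\mu'}d\mu',\qquad x=vu^{\beta'/\beta},$$
along a vertical line with $\beta_c/\beta'<\operatorname{Re}\mu'<1$. Integrate over $u$, move the line to the left across the pole $\mu'=\beta_c/\beta'$, and average over $D$ using (4). The result is
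$$\psi_\lambda(v)=\Gamma\Big(-\frac{\beta_c}\beta\Big)+\frac\beta{\beta'}\Gamma\Big(-\frac{\beta_c}{\beta'}\Big)v^{\frac{\beta_c}{\beta'}}+\int\frac{d\mu'}{2\pi i}\,\Gamma(-\mu)\Gamma(-\mu')\,v^{\mu'}\,e^{\lambda L(\beta'\mu')},\tag{25}$$
where $\mu$ is given by (24) and $0<\operatorname{Re}\mu'<\beta_c/\beta'$.

Equation (25) is exact, and its reading in terms of blocks is an interpretation. The first two terms correspond to Parisi blocks containing a single temperature, and the integral to blocks that mix the two. The soft spins preserve the constraint (24), in agreement with the fact that (9) is unchanged. They multiply the weight of a mixed block by $e^{\lambda L(\beta'\mu')}$, which lifts the degeneracy along the line (24).

Since $|e^{\lambda L(z)}|\le e^{\lambda L(\operatorname{Re}z)}$, the mixed term vanishes as $\lambda\to\infty$. What remains is the function $\psi$ of two independent REMs.

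## 7. Conclusion

The two-temperature overlaps of the REM are the end point $\lambda=0$ of a family of exact expressions (7), all realised by the Ising $p$-spin model near $p=\log_2N$. Below this window the model is chaotic, with the rate (10). Along the whole family the single-temperature overlaps and the recursion (9) stay the same, so they do not determine the overlap between two temperatures.

Our proofs require $p\to\infty$, which makes the interactions between soft spins negligible at the precision needed. They do not give the rate of chaos at fixed $p$. It also remains open to derive (25) by a direct summation over replica saddle points.

## Appendix A. Proof of Lemma 1

We show that each of the three conditions fails for at most $e^{-K}$ configurations on average.

**Condition 1.** Since $u_N/N\to\beta_c>1$, one has $\int_K^\infty n(u)\,du\le e^{-K}$.

**Condition 2.** If $\sigma$ and $\tau$ are both high, then $H(\sigma)+H(\tau)\ge2(u_N-K)$. At distance $d$, this has probability at most $\exp[-(u_N-K)^2/(N(1+\rho_d))]$. Moreover $(u_N-K)^2/N\ge2N\log2-3K$, and $\rho_d\le e^{-2pt}$ for $t=d/N\le\frac12$. The mean number of high pairs at distance $d$ is therefore at most
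$$e^{3K}\binom Nd\,2^{-N\tanh(pt)} .\tag{A1}$$
We bound $\binom Nd2^{-N\tanh(pt)}$ in four ranges.

- For $t\le p^{-2}$, one has $N\tanh(pt)\ge(p-1)d$. The bound is $(2eN2^{-p}/d)^d$, which is at most $e^{-d}$ for $d>r$.
- For $p^{-2}\le t\le p^{-1}$, one has $\tanh(pt)\ge\frac34pt$. The bound is $e^{d(1+2\log p-p/2)}\le e^{-d}$.
- For $p^{-1}\le t\le\frac1{10}$, one has $\binom Nd\le e^{0.33N}$ and $2^{-N\tanh1}\le e^{-0.52N}$.
- For $\frac1{10}\le t\le\frac{1-\delta}2$, one has $\binom Nd\le2^Ne^{-N\delta^2/2}$ and $\tanh(pt)\to1$. The bound is $e^{-N\delta^2/4}$.

For odd $p$ and $q<-\delta$ the correlation is negative, and the mean number of pairs at each distance is at most $e^{3K-N\delta^2/2}$. The total is at most $Ne^{3K}(e^{-r}+e^{-cN})\le e^{-K}$.

**Condition 3.** Let $d=|S|\le r$, let $R$ be the expression inside the absolute value in (16), and put $\Delta_S=H(\sigma)-H(\sigma^S)$ and $\Delta_i=\Delta_{\{i\}}$. Then
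$$R=-\Big(\Delta_S-\sum_{i\in S}\Delta_i\Big)-d(1-\rho_1)\big(H(\sigma)-u_N\big)+d\,\eta(\sigma).$$
Write $N\rho_d=N-2pd+e_d$. Taylor's formula gives $0\le e_d\le2p^2d^2/N$ and $0\le e_d-e_{d-1}\le4p^2d/N$. In this notation
$$\langle\Delta_S\Delta_T\rangle=4p|S\cap T|+e_{|S\triangle T|}-e_{|S|}-e_{|T|}.$$
The first term cancels in the variance of $\Delta_S-\sum_{i\in S}\Delta_i$, which equals
$$-2e_d+2d(e_d-e_{d-1})+d(d-1)(e_2-2e_1)\le16p^2d^2/N .$$

Given $H(\sigma)=u_N+u$ with $|u|\le K$, the variable $R$ is thus Gaussian with variance at most $20p^2d^2/N$. Its conditional mean is $-(1-\rho_d)u+(e_d-de_1)u_N/N$, whose modulus is at most $5dp^3K/N\le\varepsilon d/2$. Hence $|R|>\varepsilon d$ has conditional probability at most
$$2\exp\Big[-\frac{\varepsilon^2N}{160p^2}\Big]=2e^{-5pr/2}.$$

There are at most $(eN/r)^r\le2^{pr}$ sets $S$, and at most as many configurations within distance $r$ of a given one. The mean number of configurations with $|H-u_N|\le K$ is at most $Ce^{\beta_cK}$. Condition 3 therefore fails for at most $Ce^{\beta_cK}4^{pr}e^{-5pr/2}\le e^{-K}$ configurations on average. ∎

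## Appendix B. Proof of Lemma 2

Put $\bar q=|q|+4/N$. Flipping spin $i$ in one of the two configurations changes $q$ by $\pm2/N$, and flipping it in both leaves $q$ unchanged. Taking finite differences of $Nq^p$ gives
$$|\langle H(\sigma)H(\tau)\rangle|\le N\bar q^{\,p},\qquad|\langle\Delta_i(\sigma)H(\tau)\rangle|\le2p\,\bar q^{\,p-1},$$
$$|\langle\Delta_i(\sigma)\Delta_j(\tau)\rangle|\le4p\,\bar q^{\,p-1}\delta_{ij}+\frac{4p^2}N\bar q^{\,p-2}.$$
Since $s^2\sim4p$, the cross covariance of the vectors $(H/\sqrt N,\Delta_1/s,\dots,\Delta_N/s)$ at $\sigma$ and at $\tau$ has operator norm at most $Cp\,\bar q^{\,p-2}$.

Now $g_0=H/\sqrt N$ and $g_i=[\Delta_i-(1-\rho_1)H+\eta]/s$. The independent variables $\eta$ do not contribute to the cross covariance. Apart from them, $g$ is the image of the preceding vector under a linear map of norm at most $1+N(1-\rho_1)/s\le C\sqrt p$. Applying this map on both sides gives the bound $Cp^2\bar q^{\,p-2}$. ∎
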